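\documentclass[leqno, 10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathsf{H}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\nm}{\mathsf{W}}
\newcommand{\hess}{\operatorname{\mathsf{Hess}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\rad}{\mathbb{E}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\lb}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}

\begin{document}
\title[Hessian determinant equations without homogeneity]{Hessian determinant equations without homogeneity and real Siegel domains}
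\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fox, the level sets of an affinely homogeneous function are affine spheres about its center exactly when its Hessian determinant and its bordered Hessian determinant are constant along them. Here these two equations are solved with no homogeneity assumption, in every dimension, provided that one level set is complete and convex. Near that level set, a solution is a reparameterization of a quadratic form or of the Cheng--Yau potential of a real Siegel domain over an arbitrary proper convex cone. This classifies the complete convex hypersurfaces with constant equiaffine principal curvatures. It also characterizes the real Siegel domains as the convex domains whose Cheng--Yau potential has a differential of constant length.
\end{abstract}

\maketitle

\section{Introduction}
Let $n \geq 2$, and give $V = \rea^{n+1}$ its flat connection $D$ and a parallel volume form $\Psi$. For a smooth function $F$ write $F_{i}$ and $F_{ij}$ for the components of $dF$ and $\hess F = DdF$ in unimodular affine coordinates, and $U^{ij}$ for the adjugate of $F_{ij}$. Put $\H(F) = \det F_{ij}$ and $\U(F) = U^{ij}F_{i}F_{j}$. The level sets of $F$ are regular and nondegenerate precisely where $\U(F) \neq 0$ (see \cite{Fox-levelsets}). The subject of this paper is the system
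\begin{align}\label{sys}
&\H(F) = \phi(F),& &\U(F) = \psi(F),
\end{align}
in which $\phi$ and $\psi$ are unspecified functions of one variable and $\psi$ has no zeros. A \textit{reparameterization} of $F$ is a composite $\chi \circ F$ with $\dot{\chi} \neq 0$. Reparameterization preserves the form of \eqref{sys}, because
\begin{align}\label{repar}
&\H(\chi\circ F) = \dot{\chi}^{n}\left(\dot{\chi}\H(F) + \ddot{\chi}\U(F)\right),& &\U(\chi \circ F) = \dot{\chi}^{n+2}\U(F).
\end{align}

Call $F$ \textit{affinely homogeneous} if it satisfies one of the identities
\begin{gather*}
F(v + e^{t}(x-v)) = e^{\la t}F(x), \qquad F(v + e^{t}(x-v)) = F(x) + \al t,\\ F(x + tv) = e^{t}F(x),
\end{gather*}
where $\la \neq 0, 1$ and $\al \neq 0$. Its \textit{center} is $v$ in the first two cases, and the point at infinity in the direction $v$ in the third. The main theorem of D.~J.~F. Fox's \cite{Fox} concerns such a function, on a region where its level sets are transverse to the dilations. It states that each equation of \eqref{sys}, with nonvanishing right-hand side, implies the other, and that they hold if and only if the level sets are affine spheres having the same center as $F$. In the three cases there hold, respectively,
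\begin{align}\label{forms}
\begin{aligned}
\phi(r) &= B|r|^{(n+1)(\la-2)/\la},&\quad \psi(r) &= \tfrac{\la}{\la-1}r\phi(r),\\
\phi(r) &= Be^{-2(n+1)r/\al},& \psi(r) &= -\al\phi(r),\\
\phi(r) &= Br^{n+1},& \psi(r) &= r\phi(r),
\end{aligned}
\end{align}
with $B \neq 0$. Fox asks whether the homogeneity hypothesis can be weakened, and remarks that the coincidence of the centers ought to be deduced rather than assumed. He also proposes the problem of determining all solutions of these equations.

In what follows no homogeneity is assumed. Theorem \ref{localtheorem} records what local arguments give. The main result, Theorem \ref{maintheorem}, determines all solutions of \eqref{sys} having a complete convex level set, whatever $\phi$ and $\psi$ may be.

For a nondegenerate co-oriented hypersurface $\Sigma$, let $\nm$, $\nu$, $h$, and $S$ be the equiaffine normal, conormal, metric, and shape operator. The \textit{parallels} of $\Sigma$ are the images of the maps $x \mapsto x + t\nm_{x}$. The \textit{principal curvatures} are the eigenvalues of $S$, which can be complex when $h$ is indefinite. A connected $\Sigma$ is an \textit{affine sphere} if $S$ is a multiple of the identity; the multiple is then constant.

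\begin{theorem}\label{localtheorem}
Let $F$ be a germ of a smooth function such that $\U(F) = \psi(F) \neq 0$.
\begin{enumerate}
\item\label{loc1} The following are equivalent: $\H(F)$ is a function $\phi$ of $F$; each level set has constant affine mean curvature; the level sets are the parallels of a hypersurface with constant principal curvatures. In this case $\phi$ and $\psi$ determine the principal curvatures of every level set.
\item\label{loc2} The level sets are affine spheres if and only if a reparameterization of $F$ is affinely homogeneous. In this case its center is the center of each of them.
\item\label{loc3} If $F$ solves \eqref{sys} for one of the pairs \eqref{forms}, then the trace-free part of $S$ is nilpotent. If moreover $h$ is definite, then $F$ is affinely homogeneous and its level sets are affine spheres.
\end{enumerate}
\end{theorem}

For convex hypersurfaces, the relation between parallels and constant principal curvatures in \eqref{loc1} is due to X. Li and W. Hao \cite{Li-Hao}. Definiteness is needed in \eqref{loc3}. The function $F = \exp(x_{2}\sin x_{1} + x_{3}\cos x_{1})$ solves $\H(F) = -F^{3}$ and $\U(F) = -F^{4}$, but its level sets are helicoids, which are not affine spheres (see \cite{Fox-levelsets}).

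For other pairs $(\phi, \psi)$ there are many convex solutions whose level sets are not affine spheres. They come from the following theorem. An open convex set is \textit{proper} if it is nonempty and contains no line.

\begin{theorem}[S.~Y. Cheng and S.~T. Yau, \cite{Cheng-Yau}; see Theorem 1.3 of \cite{Fox-schwarz}]\label{cytheorem}
A proper open convex set $\Om \subset V$ carries exactly one smooth function $F_{\Om}$ such that $\H(F_{\Om}) = e^{2F_{\Om}}$, $F_{\Om} \to +\infty$ at $\pr\Om$, and $\hess F_{\Om}$ is a complete Riemannian metric.
\end{theorem}

The function $F_{\Om}$ is the \textit{canonical potential} of $\Om$. Choose an origin and a splitting $V = X \oplus Y$ with $\dim Y = m+1$, where $0 \leq m \leq n$. Let $C \subset Y$ be a proper open convex cone, and let $Q:X \to Y$ be a quadratic map such that $Q(x) \in \bar{C}\setminus\{0\}$ for $x \neq 0$. The proper open convex set
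\begin{equation}\label{siegel}
\Om = \{(x, y) \in X \oplus Y: y - Q(x) \in C\}
\end{equation}
is a \textit{real Siegel domain} of \textit{type} $m$. These domains come from E.~B. Vinberg's theory of homogeneous convex domains \cite{Vinberg}, but here $C$ is arbitrary and need have no automorphisms besides the dilations.

A \textit{complete convex hypersurface} means the boundary of a closed convex set with nonempty interior, supposed smooth with definite second fundamental form, and co-oriented inward. A connected locally uniformly convex hypersurface is of this kind if it is complete either for the metric induced by a Euclidean structure or for $h$ (see \cite{Trudinger-Wang}).

\begin{theorem}\label{maintheorem}
For a complete convex hypersurface $\Sigma \subset \rea^{n+1}$ the following are equivalent.
\begin{enumerate}
\item\label{m1} $\Sigma$ is a level set of a function $F$ solving a system of the form \eqref{sys} near $\Sigma$.
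\item\label{m2} The equiaffine principal curvatures of $\Sigma$ are constant.
\item\label{m3} $\Sigma$ is an ellipsoid, or a level set of the canonical potential of a real Siegel domain $\Om$.
\end{enumerate}
When these hold, every $F$ as in \eqref{m1} is, near $\Sigma$, a reparameterization of the quadratic form defining the ellipsoid, or of $F_{\Om}$. If $\Om$ has type $m$, the principal curvatures are $0$, with multiplicity $n - m$, and a single negative number, with multiplicity $m$.
\end{theorem}

Type $0$ gives the elliptic paraboloids and type $n$ gives the complete hyperbolic affine spheres. So, for complete convex level sets, the conclusion of Fox's theorem holds without homogeneity except in the types $0 < m < n$. In particular, it holds if $\det S \neq 0$ or if the affine mean curvature is nonnegative. In the exceptional types a weighted homogeneity survives, under $(x, y) \mapsto (e^{t/2}x, e^{t}y)$. The simplest exception is the surface $(y_{1} - x^{2})^{3}y_{2}^{2} = 1$, $y_{2} > 0$; compare the compositions of affine spheres of F. Dillen and L. Vrancken \cite{Dillen-Vrancken}.

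Neither equation of \eqref{sys} can be omitted from Theorem \ref{maintheorem}. The first is solved by the canonical potential of any proper convex domain, and the second by the arrival time of any convex solution of the affine normal flow.

The surfaces with constant principal curvatures other than affine spheres were classified by Vrancken \cite{Vrancken}. In higher dimensions such hypersurfaces were studied by R. Niebergall and P.~J. Ryan \cite{Niebergall-Ryan} and by Li and Hao \cite{Li-Hao}, who pose the problem of classifying the convex ones. Theorem \ref{maintheorem} solves that problem for complete hypersurfaces. It has the following consequence. For K\"ahler--Einstein potentials the analogous condition is studied in \cite{Choi-Lee-Seo}.

\begin{corollary}\label{gradientcorollary}
Let $\Om \subset \rea^{n+1}$ be a proper open convex set and let $g = \hess F_{\Om}$. Then $|dF_{\Om}|^{2}_{g}$ is constant if and only if $\Om$ is a real Siegel domain. For type $m$ the constant is $(n + m + 2)/2$.
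\end{corollary}

For polynomials, the conclusion that there is at most one nonzero principal curvature requires neither convexity nor completeness.

\begin{theorem}\label{polytheorem}
Let $P$ be a polynomial, not necessarily homogeneous, solving $\H(P) = \phi(P)$ and $\U(P) = \psi(P)$ for polynomials $\phi$ and $\psi \not\equiv 0$. Then the nonzero principal curvatures of a nondegenerate level set of $P$ are all equal. If their number is $m$, then there is a positive divisor $k$ of $n + m + 2$ such that, after a constant is added to $P$,
\begin{align*}
&\U(P) = BP^{j},& &\H(P) = \tfrac{k-1}{k}BP^{j-1},& &j = n + 2 - \tfrac{n+m+2}{k}.
\end{align*}
\end{theorem}

The exponents for $m = n$ and $m = 0$ are those found in \cite{Fox} for homogeneous polynomials and for powers of the defining function of a paraboloid. Whether an incomplete convex hypersurface with constant principal curvatures can have two distinct nonzero ones is not decided here.

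The corresponding Euclidean statement follows from Cartan's identity. The argument of J. Ge and H. Ma \cite{Ge-Ma} for anisotropic isoparametric hypersurfaces uses that the Wulff shape is compact. Neither is available for a noncompact $\Sigma$. Their place is taken by Theorem \ref{rigiditytheorem}, which is proved by a maximum principle applied on the boundary of the cone of conormals. Section \ref{localsection} contains the local arguments, section \ref{rigiditysection} proves Theorem \ref{rigiditytheorem}, and section \ref{globalsection} proves Theorem \ref{maintheorem} and its corollary.

\section{Parallel hypersurfaces and the proofs of Theorems \ref{localtheorem} and \ref{polytheorem}}\label{localsection}
The background in affine differential geometry can be found in \cite{LSZH}. Up to sign, $\nm$ is the only transversal such that $D_{X}\nm = -SX$ is tangent for tangent $X$, and such that the associated second fundamental form $h$ has determinant $\pm 1$ in the tangent frames with $\Psi(X_{1}, \dots, X_{n}, \nm) = 1$. The conormal annihilates $T\Sigma$ and satisfies $\lb \nu, \nm\ra = 1$, $\lb D_{X}\nu, \nm\ra = 0$, and $\lb D_{X}\nu, X'\ra = -h(X, X')$.

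\begin{lemma}\label{parallellemma}
Near a point of a nondegenerate hypersurface $\Sigma$ use the coordinates $(x, t) \mapsto x + t\nm_{x}$, and let $p = \det(I - tS_{x})$. If $F = f(t)$, then
\begin{gather}
\label{hessf}\hess F = \ddot{f}\,dt^{2} - \dot{f}\,h((I - tS)\,\cdot\,, \,\cdot\,),\\
\label{huf}\H(F) = \pm \dot{f}^{n}\ddot{f}/p, \qquad \U(F) = \pm\dot{f}^{n+2}/p,
\end{gather}
with the same constant sign in both formulas.
\end{lemma}

\begin{proof}
The differential of the coordinate map sends $X \in T_{x}\Sigma$ to $(I - tS)X$ and $\pr_{t}$ to $\nm$. Hence $dt = \nu_{x}$, and differentiating this gives \eqref{hessf}. The image of a unimodular frame $X_{1}, \dots, X_{n}, \pr_{t}$ has volume $p$, and \eqref{huf} follows.
\end{proof}

The next lemma is classical (see \cite{Hartman-Nirenberg}).

\begin{lemma}\label{nullitylemma}
Let $u$ be a smooth function on an open subset $\mathcal{O}$ of a vector space, with Hessian of constant rank. Let $N$ be the radical of $\hess u$ at $\eta$. The leaf through $\eta$ of the radical distribution is a connected component of $(\eta + N)\cap \mathcal{O}$, and $du$ is constant on it.
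\end{lemma}

\begin{proof}
The leaves are the components of the fibers of the constant rank map $du$, so are closed in $\mathcal{O}$. Locally the image of $du$ is a submanifold, and the radical is the annihilator of its tangent space. Hence the radical is locally constant along a leaf, and the leaf is open in $\eta + N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localtheorem}]
For the equivalences in \eqref{loc1} and \eqref{loc2} it may be supposed, by \eqref{repar}, that $|\U(F)| = 1$. Put $E^{i} = \U(F)^{-1}U^{ij}F_{j}$ and $\mu = \H(F)/\U(F)$. Then $E^{i}F_{i} = 1$ and $E^{j}F_{ij} = \mu F_{i}$. Consequently $dF(D_{X}E) = 0$ for $X$ tangent to a level set, and $dF(D_{E}E) = -\mu$. The second fundamental form associated with $E$ is the restriction of $-\hess F$, and its determinant is $\pm\U(F)$. So $E$ is an equiaffine normal of each level set. Since $U^{ij}$ is divergence free, the divergence of $E$ is $(n+1)\mu$. It also equals $-\tr S - \mu$. Thus $\tr S = -(n+2)\mu$, which proves the first equivalence in \eqref{loc1}.

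Suppose $\mu$ is a function of $F$, and fix a level set $\Sigma$. Let $\chi$ solve $\ddot{\chi} = -\mu\dot{\chi}$, with $\chi = 0$ and $\dot{\chi} = 1$ at the value $F(\Sigma)$. The radical of $\hess (\chi \circ F)$ is spanned by $E$. By Lemma \ref{nullitylemma}, $\chi\circ F$ is affine along the normal lines of $\Sigma$, so it is the coordinate $t$ of Lemma \ref{parallellemma}. Since $\U(t)$ is a function of $t$, \eqref{huf} shows that $p$ does not depend on $x$. Conversely, if $p$ does not depend on $x$, then by \eqref{huf} every reparameterization of $t$ solves a system \eqref{sys}. For any solution $F = f(t)$ of \eqref{sys}, \eqref{huf} reads
\begin{align}\label{ode}
&\psi(f)\ddot{f} = \phi(f)\dot{f}^{2},& &p\,\psi(f) = \pm\dot{f}^{n+2}.
\end{align}
As $p(0) = 1$, these equations determine $f$ and $p$ from $f(0)$ and the co-orientation. This proves \eqref{loc1}.

If the level sets are affine spheres, then by \eqref{loc1} they are the parallels of $\Sigma$. Either $\nm = -\ka(x - v)$ on $\Sigma$ with $\ka \neq 0$, and $(1 - \ka t)^{2}$ is homogeneous of degree $2$ with center $v$; or $\nm$ is a constant $v$, and $e^{t}$ is affinely homogeneous with center at infinity. Conversely, suppose a reparameterization of $F$ is affinely homogeneous, and let $\rad$ be the generator of its dilations. Then $\rad^{i}F_{i}$ is a function of $F$, and differentiating shows that $\rad^{j}F_{ij}$ is proportional to $F_{i}$. Since $\hess F$ is nondegenerate on $\ker dF$, this forces $\rad$ to be proportional to $E$. So all the normal lines pass through the center. This proves \eqref{loc2}.

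For the three pairs \eqref{forms}, the solutions with $\dot{f} \neq 0$ of the first equation of \eqref{ode} are $f(0)(1 - \ka t)^{\la}$, $f(0) + \al\log(1 - \ka t)$, and $f(0)e^{\ka t}$, with $\ka \neq 0$. The second equation gives $p = (1 - \ka t)^{n}$ in the first two cases and $p = 1$ in the third. So $S$ has only one eigenvalue. If $h$ is definite then $S$ is diagonalizable and $\Sigma$ is an affine sphere. The preceding paragraph and the form of $f$ then show that $F$ is affinely homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polytheorem}]
The restriction $f$ of $P$ to a normal line is a polynomial, of degree $k \geq 1$, and \eqref{ode} holds identically on $\mathbb{C}$. If $k = 1$, then $p$ and $\psi$ are constant and $\phi = 0$, as claimed. Let $k \geq 2$. Since $\deg p \leq n$, the second equation of \eqref{ode} shows that each critical value of $f$ is a root of $\psi$. It also shows that each preimage of a root of $\psi$ is a critical point. The fiber over a critical value therefore has $l \leq k/2$ points, and accounts for $k - l \geq k/2$ of the $k-1$ zeros of $\dot{f}$. Hence there is only one critical value, and $l = 1$. This value is real, and after it is subtracted from $P$, $f$ is a multiple of $(t - t_{0})^{k}$. By \eqref{ode}, $p$ has no root but $t_{0}$ and $\psi$ has no root but $0$. Comparing degrees gives $m + jk = (n+2)(k-1)$, and the first equation of \eqref{ode} gives $\phi$.
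\end{proof}

\section{Homogeneous functions with constant relative Hessian eigenvalues}\label{rigiditysection}
In this section $Y$ is a real vector space, and \textit{homogeneous} means smooth and positively homogeneous of degree one. The differential of a function on $Y^{\ast}$ takes values in $Y$.

\subsection{}\label{leafsection}
Let $\cone \subset Y^{\ast}$ be either an open convex cone or $Y^{\ast}\setminus\{0\}$. Let $u$ be a homogeneous function on $\cone$ whose Hessian has constant rank $k \leq \dim Y - 2$. The radical $N$ of $\hess u$ at $\eta$ contains $\eta$, so by Lemma \ref{nullitylemma} the leaf through $\eta$ is the whole of $N \cap \cone$.

Parameterize a small transversal to the leaves by $z$ in an open ball $B \subset \rea^{k}$. Let $N_{z}\cap \cone$ be the leaf labeled by $z$, and let $a(z)$ be the value of $du$ on it. Then $a:B \to Y$ is an embedding, $N_{z}$ is the annihilator of its tangent space at $z$, and $u(\eta) = \lb \eta, a(z)\ra$ on the leaf. The union of these leaves is open, and on it $z = a^{-1}\circ du$ is a smooth submersion. For $\eta \in N_{z}$ define a symmetric bilinear form on $\rea^{k}$, linear in $\eta$, by
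\begin{equation*}
L_{z, \eta}(w, w') = \lb \eta, \pr_{w}\pr_{w'}a(z)\ra.
\end{equation*}
Differentiating $\lb \eta, \pr_{w}a(z(\eta))\ra = 0$ and $du = a(z(\eta))$ in a direction $J \in Y^{\ast}$ gives
\begin{align}\label{leaf}
&\lb J, \pr_{w}a\ra = -L_{z, \eta}(w, dz(J)),& &\hess u(J, J) = -L_{z, \eta}(dz(J), dz(J)).
\end{align}
In particular $L_{z, \eta}$ is nondegenerate for $\eta \in N_{z}\cap \cone$, and is positive definite if $u$ is concave. If $Y^{\ast}/N_{z}$ is identified with $\rea^{k\,\ast}$ via $da(z)$, the form induced on it by $-\hess u$ is $L_{z, \eta}^{-1}$.

\subsection{}
Now let $\cone$ be a proper open convex cone. Call a positive homogeneous function $\rho$ on $\cone$ \textit{admissible} if
\begin{equation}\label{gdef}
g = -\hess\log \rho = -\rho^{-1}\hess \rho + \rho^{-2}d\rho^{2}
\end{equation}
is a complete Riemannian metric and there is $c > 0$ such that $|D^{3}\log\rho\,(J, J, J)| \leq 2c|J|^{3}_{\eta}$ for all $\eta$ and $J$. Here $|J|_{\eta}$ is the $g$-norm at $\eta$. Such a $\rho$ is concave, and $g(\eta, \cdot\,) = d\log\rho$. In the language of \cite{Nesterov-Nemirovskii}, a multiple of $-\log\rho$ is a self-concordant barrier, and the following facts are familiar from that theory.

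\begin{lemma}\label{barrierlemma}
Let $\rho$ be admissible.
\begin{enumerate}
\item\label{b1} If $e \in Y$ is nonnegative on $\cone$, then $|\lb J, e\ra| \leq c|J|_{\eta}\lb \eta, e\ra$.
\item\label{b2} If $\eta_{1} \in \cone$, $q \in \pr\cone\setminus\{0\}$, and $\eta_{\tau} = (1 - \tau)q + \tau\eta_{1}$, then $\rho(\eta_{\tau}) \to 0$ and $\rho(\eta_{\tau})/\tau \to \infty$ as $\tau \downarrow 0$.
\item\label{b3} $|\eta' - \eta|_{\eta}$ tends to $0$, uniformly, with the $g$-distance from $\eta$ to $\eta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J \neq 0$ let $f(\tau) = -\log\rho(\eta + \tau J)$. The bound on third derivatives says that $\ddot{f}^{-1/2}$ is $c$-Lipschitz. If the line leaves $\cone$ at $\tau_{0}$, then by completeness $\ddot{f}^{-1/2} \to 0$ there, so $\ddot{f} \geq c^{-2}(\tau - \tau_{0})^{-2}$. It follows that $\eta \pm J \in \cone$ whenever $c|J|_{\eta} < 1$, which gives \eqref{b1}. It also follows that $f \to \infty$ at $\tau_{0}$, which gives the first half of \eqref{b2}.

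Next take $\eta = \eta_{1}$ and $J = q$. On $[0, \infty)$ the function $e^{-f}$ is concave and positive, so $\dot{f} \leq 0$. Since $\ddot{f} \geq (c' + c\tau)^{-2}$ for some $c' > 0$, there holds $-\dot{f} \geq c^{-1}(c' + c\tau)^{-1}$. Hence $\rho(\eta_{1} + \tau q) \to \infty$ as $\tau \to \infty$, which by homogeneity is the second half of \eqref{b2}.

Finally, $Dg$ is bounded with respect to $g$. So along a curve of length at most $1$ the norm of a constant vector changes by a bounded factor, which gives \eqref{b3}.
\end{proof}

\begin{theorem}\label{rigiditytheorem}
Let $\rho$ be admissible and let $s$ be a homogeneous function on $\cone$. Suppose that the eigenvalues of $\hess s$ relative to $\hess \rho$, both viewed as forms on $Y^{\ast}/\rea\eta$, do not depend on $\eta$. Then $s - r\rho$ is linear for some $r \in \rea$.
\end{theorem}

\begin{proof}
It has to be shown that the least and greatest eigenvalues $r_{-}$ and $r_{+}$ coincide. Suppose they do not, and put $u = (s - r_{-}\rho)/(r_{+} - r_{-})$. The relative eigenvalues of $\hess u$ lie in $[0, 1]$ and include $0$ and $1$. Let $\mu$ be the least positive one. Both $u$ and $\rho - u$ are concave, and section \ref{leafsection} applies to $u$, with $k \geq 1$. By \eqref{gdef},
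\begin{align}\label{twosided}
\begin{aligned}
-\hess u(J, J) &\leq \rho|J|_{\eta}^{2} &&\text{for all $J$},\\
-\hess u(J, J) &\geq \mu\rho|J|_{\eta}^{2} &&\text{for $J$ that is $g$-orthogonal to the leaf}.
\end{aligned}
\end{align}
In the second case $d\rho(J) = 0$, because the leaf contains the radial direction.

Fix $\ell \in Y$ positive on $\bar{\cone}\setminus\{0\}$, and let $\om = \{\eta \in \bar{\cone}: \lb \eta, \ell\ra = 1\}$. Each $\om_{z} = \om \cap N_{z}$ is a compact convex set of positive dimension, whose relative interior lies in $\cone$ and whose extreme points lie in $\pr \cone$. On it $L_{z, \eta} \geq 0$. Unadorned norms are Euclidean. Since $N_{z}$ meets the open cone $\cone$, a separation argument (Corollary 16.4.2 of \cite{Rockafellar}) gives the following.
\begin{itemize}
\item[$(\ast)$] An element of $Y$ that is nonnegative on $\om_{z}$ has the form $e + \pr_{w}a(z)$, with $w \in \rea^{k}$ and $e$ nonnegative on $\cone$.
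\end{itemize}

\textit{Step 1: choice of a boundary point.} Let $j$ be the greatest rank of $L_{z, q}$ for $z \in B$ and $q$ an extreme point of $\om_{z}$. Then $j \geq 1$, because $L_{z, \eta}$ is linear in $\eta$ and not identically zero. Rank is lower semicontinuous, and the exposed points of a compact convex set are dense among its extreme points (Straszewicz's theorem, Theorem 18.6 of \cite{Rockafellar}). So the rank $j$ is attained at an exposed point $q_{0}$ of some $\om_{z}$. Translate the coordinate $z$ so that this happens at $z = 0$. By $(\ast)$ there is $e_{0} \in Y$ that is nonnegative on $\cone$ and vanishes on $\om_{0}$ only at $q_{0}$.

For a small $\delta > 0$ the set $\mathcal{Z} = \{(z, \eta): |z| \leq \delta,\ \eta \in \om_{z}\}$ is compact. Choose $c_{0} > 0$ and an open neighborhood $\mathcal{U}$ of $(0, q_{0})$ in $\mathcal{Z}$ on which $|z| < \delta$ and $L_{z, \eta}$ has at least $j$ eigenvalues no less than $c_{0}$. For small enough $\ga > 0$ the function
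\begin{equation*}
\Pi(z, \eta) = \lb \eta, e_{0}\ra + |z|^{2} - \ga|\eta - q_{0}|^{2}
\end{equation*}
has a lower bound $\Pi_{0} > 0$ on $\mathcal{Z}\setminus \mathcal{U}$. It vanishes at $(0, q_{0})$. These choices are now fixed.

Let $0 < \ep < 1$. By \eqref{b2} of Lemma \ref{barrierlemma}, there is $\hat{\eta} \in \om_{0}\cap \cone$ such that $\rho(\hat{\eta}) + \ep\Pi(0, \hat{\eta}) < \ep\Pi_{0}$. Let $b \in Y$ be the differential of $\rho - u$ at $\hat{\eta}$. By concavity and homogeneity, $u(\eta) + \lb \eta, b\ra \geq \rho(\eta) > 0$ on $\cone$, with equality in the first inequality at $\hat{\eta}$. So the function
\begin{equation*}
\Phi(z, \eta) = \lb \eta, a(z) + b\ra + \ep\Pi(z, \eta)
\end{equation*}
is at least $\ep\Pi_{0}$ on $\mathcal{Z}\setminus\mathcal{U}$, and is less than $\ep\Pi_{0}$ at $(0, \hat{\eta})$. Its minimum on $\mathcal{Z}$ is therefore attained at some $(z_{\ast}, q) \in \mathcal{U}$. As $\Phi$ is strictly concave in $\eta$, $q$ is an extreme point of $\om_{z_{\ast}}$. By the maximality of $j$, the form $L_{\ast} = L_{z_{\ast}, q}$ has rank exactly $j$. Hence $L_{\ast} \neq 0$, and \emph{every nonzero eigenvalue of $L_{\ast}$ is at least $c_{0}$}.

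\textit{Step 2: comparison points on nearby leaves.} Fix $\eta_{1} \in \om_{z_{\ast}}\cap\cone$, and put
\begin{align*}
&\eta_{\tau} = (1 - \tau)q + \tau\eta_{1},& &\rho_{\tau} = \rho(\eta_{\tau}),& &\si = \tau^{1/8}\rho_{\tau}^{3/8}.
\end{align*}
All limits are taken as $\tau \downarrow 0$ with $\ep$ fixed. By \eqref{b2} of Lemma \ref{barrierlemma}, $\si \to 0$ and
\begin{align}\label{scales}
&\tau + \sqrt{\tau\rho_{\tau}} = o(\si^{2}),& &\si^{2} = o(\rho_{\tau}).
\end{align}
Let $y \in \rea^{k}$ be a unit vector. It is claimed that for small $\tau$ there are points
\begin{align}\label{lift}
&\eta' = \eta'_{\tau} \in \om_{z_{\ast} + \si y},& &\text{such that}& &|\eta' - \eta_{\tau}|_{\eta_{\tau}} \to 0.
\end{align}
To see this, lift the path $z_{\ast} + t\si y$, $0 \leq t \leq 1$, to a curve $\eta(t)$ that starts at $\eta_{\tau}$ and is $g$-orthogonal to the leaves. Along it $\rho = \rho_{\tau}$. So long as its length is at most $1$, there holds $\lb \eta, \ell\ra \leq e^{c}$, by \eqref{b1} of Lemma \ref{barrierlemma}, and so $|\eta|$ is bounded. By \eqref{leaf} and \eqref{twosided}, its squared speed is then at most
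\begin{equation*}
\si^{2}L_{z, \eta}(y, y)/(\mu\rho_{\tau}) = O(\si^{2}/\rho_{\tau}) = o(1).
\end{equation*}
Since $g$ is complete, the lift exists up to $t = 1$, and its length tends to $0$. In particular $\lb \eta(1), \ell\ra \to 1$. By \eqref{b3} of Lemma \ref{barrierlemma}, $\eta' = \eta(1)/\lb \eta(1), \ell\ra$ satisfies \eqref{lift}.

Applying \eqref{b1} of Lemma \ref{barrierlemma} to a basis of $Y$ that is nonnegative on $\cone$ shows that $\eta' \to q$. Two kinds of linear functions are much smaller at $\eta'$ than this alone would imply. First, if $e$ is nonnegative on $\cone$ and $\lb q, e\ra = 0$, then the same inequality gives
\begin{equation}\label{small1}
\lb \eta', e\ra = O(\lb \eta_{\tau}, e\ra) = O(\tau) = o(\si^{2}).
\end{equation}
Second, if $w_{0} \in \ker L_{\ast}$, then $L_{z_{\ast}, \eta_{\tau}}(w_{0}, w_{0}) = O(\tau)$. Apply \eqref{leaf} at $\eta_{\tau}$ with $J = \eta' - \eta_{\tau}$, and use the Cauchy--Schwarz inequality and \eqref{twosided}. There results
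\begin{equation}\label{small2}
|\lb \eta', \pr_{w_{0}}a(z_{\ast})\ra| = |\lb J, \pr_{w_{0}}a(z_{\ast})\ra| \leq \left(L_{z_{\ast}, \eta_{\tau}}(w_{0}, w_{0})\,\rho_{\tau}\right)^{1/2}|J|_{\eta_{\tau}} = o(\si^{2}).
\end{equation}

\textit{Step 3: the second variation.} Affine functions on $\om$ are restrictions of linear ones. So there is $e_{1} \in Y$ with $\lb q, e_{1}\ra = 0$ such that the inequality $\Phi(z, \eta) \geq \Phi(z_{\ast}, q)$ on $\mathcal{Z}$ reads
\begin{equation}\label{minimum}
0 \leq \lb \eta, a(z) - a(z_{\ast})\ra + \lb \eta, e_{1}\ra + \ep(|z|^{2} - |z_{\ast}|^{2}) - \ep\ga|\eta - q|^{2}.
\end{equation}
Taking $z = z_{\ast}$ shows that $e_{1}$ is nonnegative on $\om_{z_{\ast}}$. By $(\ast)$,
\begin{equation*}
e_{1} = e + \pr_{w_{0}}a(z_{\ast}) + \pr_{w_{1}}a(z_{\ast}),
\end{equation*}
where $e$ is as in \eqref{small1}, $w_{0} \in \ker L_{\ast}$, and $w_{1}$ is orthogonal to $\ker L_{\ast}$.

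Now take $z = z_{\ast} + \si y$ and $\eta = \eta'$. Since $\eta'$ annihilates the first derivatives of $a$ at $z$, Taylor's formula gives
\begin{align*}
\lb \eta', a(z) - a(z_{\ast})\ra &= -\tfrac{1}{2}\si^{2}L_{\ast}(y, y) + o(\si^{2}),\\
\lb \eta', \pr_{w_{1}}a(z_{\ast})\ra &= \lb \eta', \pr_{w_{1}}a(z_{\ast}) - \pr_{w_{1}}a(z)\ra \\
&\leq -\si L_{\ast}(w_{1}, y) + M|w_{1}|\si\left(|\eta' - q| + \si\right).
\end{align*}
The constant $M$ depends only on $\om$ and on the derivatives of $a$ for $|z| \leq \delta$, and not on $\ep$. Together with \eqref{small1} and \eqref{small2}, these turn \eqref{minimum} into
\begin{align}\label{expansion}
\begin{split}
0 \leq{}& \si\left(2\ep\, z_{\ast}\cdot y - L_{\ast}(w_{1}, y)\right) + \si^{2}\left(\ep + M|w_{1}| - \tfrac{1}{2}L_{\ast}(y, y)\right)\\
&+ M|w_{1}|\si|\eta' - q| - \ep\ga|\eta' - q|^{2} + o(\si^{2}).
\end{split}
\end{align}
The sum of the two terms containing $|\eta' - q|$ is at most $M^{2}|w_{1}|^{2}\si^{2}/(4\ep\ga)$. Dividing by $\si$ and passing to the limit, for $y$ and for $-y$, shows that $L_{\ast}(w_{1}, y) = 2\ep\, z_{\ast}\cdot y$ for every $y$. By the conclusion of Step 1, $|w_{1}| \leq 2\ep\delta/c_{0}$. Now let $y$ be an eigenvector for the greatest eigenvalue of $L_{\ast}$, divide \eqref{expansion} by $\si^{2}$, and pass to the limit. This gives
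\begin{equation*}
\frac{c_{0}}{2} \leq \ep\left(1 + \frac{2M\delta}{c_{0}} + \frac{M^{2}\delta^{2}}{\ga c_{0}^{2}}\right).
\end{equation*}
As $c_{0}$, $\delta$, $\ga$, and $M$ were fixed before $\ep$, this is false for small $\ep$.
\end{proof}

\section{Support functions and the proof of Theorem \ref{maintheorem}}\label{globalsection}
Until section \ref{finalsection}, $\Sigma = \pr K$ is a complete convex hypersurface with constant principal curvatures $\ka_{1}, \dots, \ka_{n}$, and $p(t) = \prod_{I}(1 - t\ka_{I})$.

\subsection{}
Let $\nc \subset V^{\ast}$ comprise the positive multiples of the conormals of $\Sigma$. If $\Sigma$ is compact, then $\nc = V^{\ast}\setminus\{0\}$. Otherwise $\nc$ is the open convex cone of the covectors that are positive on the nonzero recession directions of $K$. Each $\eta \in \nc$ is uniquely of the form $\rho\nu_{x}$, and this defines a positive homogeneous function $\rho$ on $\nc$. Let $s(\eta) = \min_{K}\eta = \lb \eta, x\ra$ be the support function. Let $X_{1}, \dots, X_{n}$ be an $h$-orthonormal basis of eigenvectors of $S$ at $x$. The basis $X_{1}, \dots, X_{n}, \nm$ has volume $\pm 1$, and its dual is $-D_{X_{1}}\nu, \dots, -D_{X_{n}}\nu, \nu$. Hence $ds = x$, $d\rho = \nm$, and
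\begin{align}\label{support}
&\hess s = -\rho^{-1}\sum_{I}X_{I}\otimes X_{I},& &\hess \rho = \rho^{-1}\sum_{I}\ka_{I}X_{I}\otimes X_{I}.
\end{align}
So section \ref{leafsection} applies to $\rho + \ka s$ for each principal curvature $\ka$.

\begin{lemma}\label{signlemma}
If $\Sigma$ is compact, it is an ellipsoid. Otherwise no principal curvature is positive.
\end{lemma}

\begin{proof}
Let $\ka$ be the greatest principal curvature. Then $u = \rho + \ka s$ is concave. Fix a leaf $N \cap \nc$ of $u$. If $\Sigma$ is compact, the leaf contains both $\eta$ and $-\eta$, while $L_{z, \eta}$ is positive definite and linear in $\eta$. So $\hess u = 0$, and $\Sigma$ is a compact affine sphere. By the theorem of Blaschke and Deicke (see \cite{LSZH}), it is an ellipsoid.

Suppose that $\Sigma$ is noncompact and $\ka > 0$. Move the origin of $V$ so that $du = 0$ on the leaf. Then $s = -\rho/\ka < 0$ there. Let $K'$ be the image of $K$ in $N^{\ast}$. The kernel of the projection $V \to N^{\ast}$ contains no nonzero recession direction of $K$, so $K'$ is closed and unbounded. Its supporting covectors are the elements of $N \cap \nc$, and its support function is $s|_{N}$. Since $s|_{N} < 0$, the origin lies strictly inside each supporting half-space of $K'$, so is an interior point. Hence $\rho = -\ka s$ has a positive lower bound on the Euclidean unit vectors of the leaf.

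The differential of $s|_{N}$ maps these unit vectors $\eta$ onto $\pr K'$. Its Jacobian is the determinant of $-\hess s$ on $N \cap \eta^{\perp}$. By \eqref{support}, the determinant of $-\hess s$ on all of $\eta^{\perp}$ is $\rho^{-n-2}$. This is the product of that Jacobian and the determinant of the Schur complement, which is a form on $V^{\ast}/N$. Because the $\ka_{I}$ are constant, the last determinant is a nonzero constant times that of $\hess u$ on $V^{\ast}/N$, so by \eqref{leaf} is a nonzero constant times $(\det L_{z, \eta})^{-1}$. The Jacobian is therefore a constant times $\rho^{-n-2}\det L_{z, \eta}$, and is bounded. So $\pr K'$ has finite area. This is impossible, as $K'$ is an unbounded convex set of dimension at least two with nonempty boundary.
\end{proof}

From here until section \ref{finalsection}, $\Sigma$ is noncompact, so that $\ka_{I} \leq 0$ and $\rho$ is concave. The next lemma is a case of a theorem of A.-M. Li \cite{Li}, which requires only that $S$ be bounded. The proof, a gradient estimate in the manner of Cheng and Yau, is recalled for convenience.

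\begin{lemma}[A.-M. Li]\label{completelemma}
The equiaffine metric $h$ is complete.
\end{lemma}

\begin{proof}
Let $\ell$ be an affine function with $d\ell \in \nc$ and $\min_{\Sigma}\ell = 1$. On $\Sigma$ it is proper and has one critical point. Let $\nabla$ be the Levi-Civita connection of $h$, let $A$ be the difference tensor, and let $v = d\ell(\nm)$. Write $c$ for varying constants. Then $\Delta \ell = nv$, the trace-free part of $\nabla d\ell$ is $A_{\nabla \ell}$, and the Gauss equation gives $\operatorname{Ric}(X, X) \geq |A_{X}|^{2} - c|X|^{2}$. Integrating $\nabla v = -S\nabla \ell$ along the gradient lines of $\ell$ shows $|v| \leq c\ell$. For $w = |\nabla \ell|^{2}$, Bochner's formula gives
\begin{equation*}
\tfrac{1}{2}\Delta w \geq 2|A_{\nabla \ell}|^{2} - cw \geq \tfrac{2n}{n-1}(\ell_{11} - v)^{2} - cw,
\end{equation*}
where the index $1$ refers to the direction of $\nabla \ell$. For large $R$ let $b(\ell) = \log \ell - (n-1)\log(R - \ell)$. Then $\ell\dot{b} \geq 1$ and $\ddot{b} \leq \dot{b}^{2}/(n-1)$. At a maximum of $\tfrac{1}{2}\log w - b(\ell)$ on $\{\ell < R\}$ there hold $\ell_{11} = \dot{b}w$ and $\Delta w/(2w) - 2\dot{b}^{2}w \leq n\dot{b}v + \ddot{b}w$. Hence
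\begin{equation*}
\tfrac{1}{n-1}\dot{b}^{2}w \leq \left(\tfrac{2}{n-1}\dot{b}^{2} - \ddot{b}\right)w \leq c(1 + \ell\dot{b}),
\end{equation*}
and so $w \leq c\ell^{2}$ at that point, with $c$ independent of $R$. Thus $(1 - \ell/R)^{n-1}|\nabla \log \ell| \leq c$ on $\{\ell < R\}$. Letting $R \to \infty$ shows that the proper function $\log \ell$ has bounded gradient.
\end{proof}

\subsection{}
The third derivatives of $s$ and $\rho$ will be controlled by an estimate of E. Calabi \cite{Calabi}. If $G$ solves $\H(G) = 1$ on a domain in $\rea^{n+1}$ and $\hess G$ is positive definite, then this metric has nonnegative Ricci curvature and $\Delta|D^{3}G|^{2} \geq c_{n}^{-1}|D^{3}G|^{4}$. Consequently, if a closed metric ball of radius $R$ is compact, then $|D^{3}G| \leq c_{n}/R$ at its center. Here $c_{n}$ stands for positive constants depending only on $n$. For solutions of $\H(G) = 1$ built from a hyperbolic affine sphere, see \cite{Fox-schwarz}. The next proof builds one from $\Sigma$.

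\begin{lemma}\label{thirdlemma}
Let $T > 0$ and $s_{T} = s + T\rho$. At each point of $\nc$, for $J \in \ker d\rho$,
\begin{equation}\label{third}
|D^{3}s_{T}(J, J, J)| \leq c_{n}(T\rho)^{-1/2}\left(-\hess s_{T}(J, J)\right)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $0 < t < 2T$ define a decreasing function $\varrho(t) > 0$ by $\varrho^{n+1} = (n+1)\int_{t}^{2T}p$. Choose $\theta$ so that $\dot{\theta}(\varrho(t)) = -t$. Then $\ddot{\theta}(\varrho) = \varrho^{n}/p$. On the open set of the points $\varrho(t)\nu_{x}$ let $G = \theta(\rho) - s$. By \eqref{support},
\begin{equation*}
\hess G = \rho^{-1}\sum_{I}(1 - t\ka_{I})X_{I}\otimes X_{I} + \ddot{\theta}\,\nm\otimes\nm,
\end{equation*}
which is positive definite with determinant $1$. In the coordinates $(x, t)$ it equals $\varrho\, h((I - tS)\,\cdot\,, \,\cdot\,) + p\varrho^{-n}dt^{2}$.

On $[T/2, 2T]$ there holds $4^{-n}p(2T) \leq p \leq p(2T)$. So on $[T/2, 3T/2]$ the function $\varrho^{n+1}$ is comparable with $Tp(2T)$, and there
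\begin{equation*}
\hess G \geq c_{n}^{-1}\varrho(T)\left(h + T^{-1}dt^{2}\right).
\end{equation*}
By Lemma \ref{completelemma}, each point with $t = T$ is the center of a compact ball of radius $c_{n}^{-1}(T\varrho(T))^{1/2}$. At such a point, the restrictions to $\ker d\rho$ of $\hess G$ and $D^{3}G$ are those of $-\hess s_{T}$ and $-D^{3}s_{T}$. So Calabi's estimate gives \eqref{third} where $\rho = \varrho(T)$. Both sides of \eqref{third} have degree $-2$ in $\eta$, so it holds everywhere.
\end{proof}

\begin{lemma}\label{splitlemma}
Let $m$ be the number of nonzero principal curvatures. There are an origin, a splitting $V = X \oplus Y$ with $\dim Y = m+1$, a proper open convex cone $\cone \subset Y^{\ast}$, a number $r > 0$, and a quadratic map $Q:X \to Y$, with the following properties. There holds $\nc = X^{\ast}\times \cone$, the function $\rho$ depends only on $\eta \in \cone$, each form $\lb \eta, Q\ra$ with $\eta \in \cone$ is positive definite, and
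\begin{equation}\label{sform}
s(\zeta, \eta) = r\rho(\eta) + \min_{x \in X}\left(\lb \zeta, x\ra + \lb \eta, Q(x)\ra\right).
\end{equation}
The nonzero principal curvatures equal $-1/r$. If $m = 0$, then $r$ can be prescribed.
\end{lemma}

\begin{proof}
At a point $\eta \in \nc$, let $J \neq 0$ lie in both $\ker d\rho$ and the radical of $\hess \rho$. Then $d\rho$ and $\rho$ are constant on the interval $\nc \cap (\eta + \rea J)$. Letting $T \to \infty$ in \eqref{third} shows that $s$ is quadratic on this interval. By \eqref{support}, the corresponding curve in $\Sigma$ has constant speed for $h$. At a finite endpoint it would converge in $\Sigma$, by Lemma \ref{completelemma}, and the endpoint would belong to $\nc$. So the interval is a line, and $J$ lies in the linear subspace $Z = \{J: \nc + \rea J = \nc\}$.

Conversely, the positive concave function $\rho$ is invariant under translation by $Z$. Hence $\dim Z = n - m$. Let $Y \subset V$ be the annihilator of $Z$. Then $\rho$ descends to the proper cone $\cone = \nc/Z \subset Y^{\ast}$, and there the radical of $\hess \rho$ is radial. On each coset of $Z$, $s$ is a strictly concave quadratic polynomial.

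Choose a complement $X$ to $Y$, and write the points of $\nc$ as $(\zeta, \eta) \in X^{\ast}\times \cone$. The partial Legendre transform $\tilde{s}(x, \eta) = \max_{\zeta}(s(\zeta, \eta) - \lb \zeta, x\ra)$ is a strictly convex quadratic polynomial in $x \in X$, with coefficients that are homogeneous functions of $\eta$. Its Hessian in $\eta$ is the Schur complement of the $\zeta\zeta$ block of $\hess s$. By \eqref{support}, modulo the radial direction the determinant of $\hess s + t\hess \rho$ is proportional to $p(t)$. Since $\rho$ does not depend on $\zeta$, the same is true of $\hess_{\eta}\tilde{s} + t\hess \rho$. So the eigenvalues of $\hess_{\eta}\tilde{s}$ relative to $\hess \rho$ are the numbers $-1/\ka_{I}$ with $\ka_{I} \neq 0$.

For fixed $\eta$, then, $\hess_{\eta}\tilde{s}$ is a bounded polynomial in $x$, so does not depend on $x$. The coefficients of the terms of $\tilde{s}$ of positive degree in $x$ are therefore linear in $\eta$. A change of the complement $X$ removes the terms of degree one, leaving
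\begin{equation*}
\tilde{s}(x, \eta) = s_{0}(\eta) + \lb \eta, Q(x)\ra.
\end{equation*}
Inverting the Legendre transform gives \eqref{sform} with $s_{0}$ in place of $r\rho$. In particular $s_{0}(\eta) = s(0, \eta)$. If $m = 0$, both $s_{0}$ and $\rho$ are linear, and a translation finishes the proof.

Let $m > 0$. Then $\rho$ is admissible on $\cone$. Indeed, $\{\zeta = 0, \rho = 1\}$ corresponds to a closed submanifold of $\Sigma$, on which $h = -\hess s_{0}$ is complete and uniformly equivalent to $-\hess \rho$. The metric \eqref{gdef} is the product of this last metric and a line, so is complete. Dividing \eqref{third} by $T$ and letting $T \to \infty$ bounds $D^{3}\log\rho$ on $\ker d\rho$. Its other components are given by $D^{3}\log\rho\,(\eta, \cdot\,, \cdot\,) = 2g$. Now Theorem \ref{rigiditytheorem} shows that the numbers $-1/\ka_{I}$ have a common value $r$, and that $s_{0} - r\rho$ is linear. A translation makes it zero.
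\end{proof}

\subsection{}\label{finalsection}
It remains to identify the hypersurfaces \eqref{sform} with the level sets of canonical potentials.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
By Theorem \ref{localtheorem}, \eqref{m1} implies \eqref{m2}. Moreover, near each point of $\Sigma$ a function $F$ as in \eqref{m1} has the form $f(t)$. Since $\Sigma$ is connected, the germ of $f$ does not depend on the point. So any two such functions are reparameterizations of one another near $\Sigma$.

Suppose there holds \eqref{m3}. A positive definite quadratic form solves \eqref{sys} away from the origin, so let $\Om$ be as in \eqref{siegel}. It is preserved by the unimodular affine maps $(x, y) \mapsto (x + x_{0}, y + Q(x + x_{0}) - Q(x))$. It is also preserved by $(x, y) \mapsto (e^{\tau/2}x, e^{\tau}y)$, which has determinant $e^{\be\tau}$, where $\be = (n + m + 2)/2$. By the uniqueness in Theorem \ref{cytheorem}, $F = F_{\Om}$ has the form $\Lambda(y - Q(x))$, with $\Lambda(e^{\tau}y) = \Lambda(y) - \be\tau$. The vector field $E = (0, y - Q(x))$ therefore satisfies $E^{i}F_{i} = -\be$ and $E^{j}F_{ij} = -F_{i}$. Thus
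\begin{align}\label{constantnorm}
&|dF|^{2}_{\hess F} = \be,& &\H(F) = e^{2F},& &\U(F) = \be e^{2F},
\end{align}
which proves \eqref{m1}. For any convex solution of equations of the form \eqref{constantnorm}, with $\be > 0$, the equations \eqref{ode} yield
\begin{align}\label{fp}
&f(t) = f(0) - \be\log(1 + t/r),& &p(t) = (1 + t/r)^{2\be - n - 2},
\end{align}
where $r > 0$ because $F$ decreases in the inward direction. Here $2\be - n - 2 = m$, which proves the claim about the principal curvatures.

Finally, suppose there holds \eqref{m2}. By Lemma \ref{signlemma}, it may be assumed that $\Sigma$ is noncompact. By Lemma \ref{splitlemma}, $K = \{(x, y): y - Q(x) \in K_{0}\}$, where
\begin{align*}
&K_{0} = \{y \in Y: \lb \eta, y\ra \geq r\rho(\eta) \text{ for all } \eta \in \cone\},& &\pr K_{0} = \{r\,d\rho(\eta): \eta \in \cone\}.
\end{align*}
The closed convex set $K_{0}$ does not contain $0$, and $\tau K_{0}$ lies in its interior for $\tau > 1$. Hence $C = \bigcup_{\tau > 0}\tau K_{0}$ is an open convex cone, each ray of which meets $\pr K_{0}$ once. It is proper because it lies in the dual of $\cone$. For $x \neq 0$, the vector $Q(x)$ is positive on $\cone$. So it is a nonzero recession direction of $K_{0}$, and lies in $\bar{C}\setminus\{0\}$. Let $\Om$ be the real Siegel domain \eqref{siegel}.

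Since $\nm = d\rho \in Y$, the parallel of $\Sigma$ with parameter $t$ is $\{y - Q(x) \in (1 + t/r)\pr K_{0}\}$, and $p(t) = (1 + t/r)^{m}$. So the coordinates of Lemma \ref{parallellemma} identify $\Sigma \times (-r, \infty)$ with $\Om$. Let $F = f_{0} - \be\log(1 + t/r)$, with $\be = (n+m+2)/2$. By \eqref{hessf},
\begin{equation*}
\hess F = \be\left(d\log(r + t)\right)^{2} + \be(r+t)^{-1}h((I - tS)\,\cdot\,, \,\cdot\,).
\end{equation*}
This is positive definite, and is complete by Lemma \ref{completelemma}. By \eqref{huf}, $\H(F)$ is a positive constant times $(1 + t/r)^{-2\be}$, so equals $e^{2F}$ for a suitable constant $f_{0}$. The sublevel sets $\{y - Q(x) \in \tau K_{0}\}$ of $F$ are closed in $V$, so $F \to +\infty$ at $\pr\Om$. Hence $F = F_{\Om}$, and there holds \eqref{m3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gradientcorollary}]
For a real Siegel domain the claim is \eqref{constantnorm}. Conversely, suppose $|dF_{\Om}|^{2}_{g}$ is a constant $\be$, necessarily positive. Then $F_{\Om}$ solves \eqref{constantnorm}. A level set $\Sigma$ is a complete convex hypersurface, and is noncompact because $F_{\Om}$ has no critical point. The preceding proof realizes $\Sigma$ as a level set of the canonical potential of a real Siegel domain $\Om'$, of some type $m$. Comparing the polynomials $p$ in \eqref{fp} shows that the two potentials have the same $\be$, and, if $m > 0$, the same $r$. If $m = 0$, then $\Om'$ can be chosen so that $r$ is the same, by Lemma \ref{splitlemma}. So near $\Sigma$ the potentials differ by a constant, which vanishes because both solve $\H(F) = e^{2F}$. By elliptic regularity both are real analytic, so they agree on the convex set $\Om \cap \Om'$. As each tends to $+\infty$ at the boundary of its domain, $\Om = \Om'$.
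\end{proof}

\begin{thebibliography}{99}

\bibitem{Calabi}
E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. \textbf{5} (1958), 105--126.

\bibitem{Cheng-Yau}
S.~Y. Cheng and S.~T. Yau, \emph{The real Monge-Amp\`ere equation and affine flat structures}, Proceedings of the 1980 Beijing Symposium on Differential Geometry and Differential Equations, Science Press, Beijing, 1982, 339--370.

\bibitem{Choi-Lee-Seo}
Y.-J. Choi, K.-H. Lee, and A. Seo, \emph{A characterization of the unit ball by a K\"ahler-Einstein potential}, arXiv:2209.13830.

\bibitem{Dillen-Vrancken}
F. Dillen and L. Vrancken, \emph{Calabi-type composition of affine spheres}, Differential Geom. Appl. \textbf{4} (1994), 303--328.

\bibitem{Fox-schwarz}
D.~J.~F. Fox, \emph{A Schwarz lemma for K\"ahler affine metrics and the canonical potential of a proper convex cone}, arXiv:1206.3176.

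\bibitem{Fox}
D.~J.~F. Fox, \emph{Functions dividing their Hessian determinants and affine spheres}, arXiv:1307.5394.

\bibitem{Fox-levelsets}
D.~J.~F. Fox, \emph{Equiaffine geometry of level sets and ruled hypersurfaces with equiaffine mean curvature zero}, arXiv:1503.09108.

\bibitem{Ge-Ma}
J. Ge and H. Ma, \emph{Anisotropic isoparametric hypersurfaces in Euclidean spaces}, Ann. Global Anal. Geom. \textbf{41} (2012), 347--355.

\bibitem{Hartman-Nirenberg}
P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.

\bibitem{Li}
A.-M. Li, \emph{Affine completeness and Euclidean completeness}, Global differential geometry and global analysis (Berlin, 1990), Lecture Notes in Math. 1481, Springer, Berlin, 1991.

\bibitem{LSZH}
A.-M. Li, U. Simon, G. Zhao, and Z. Hu, \emph{Global affine differential geometry of hypersurfaces}, second ed., De Gruyter, Berlin, 2015.

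\bibitem{Li-Hao}
X. Li and W. Hao, \emph{Equiaffine isoparametric functions and their regular level hypersurfaces}, arXiv:1803.10517.

\bibitem{Nesterov-Nemirovskii}
Y. Nesterov and A. Nemirovskii, \emph{Interior-point polynomial algorithms in convex programming}, SIAM, Philadelphia, 1994.

\bibitem{Niebergall-Ryan}
R. Niebergall and P.~J. Ryan, \emph{Affine isoparametric hypersurfaces}, Math. Z. \textbf{217} (1994), 479--485.

\bibitem{Rockafellar}
R.~T. Rockafellar, \emph{Convex analysis}, Princeton University Press, Princeton, 1970.

\bibitem{Trudinger-Wang}
N.~S. Trudinger and X.-J. Wang, \emph{Affine complete locally convex hypersurfaces}, Invent. Math. \textbf{150} (2002), 45--60.

\bibitem{Vinberg}
E.~B. Vinberg, \emph{The theory of convex homogeneous cones}, Trans. Moscow Math. Soc. \textbf{12} (1963), 340--403.

\bibitem{Vrancken}
L. Vrancken, \emph{Affine surfaces with constant affine curvature}, Geom. Dedicata \textbf{33} (1990), 177--194.

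\end{thebibliography}
\end{document}
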